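\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\v}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}
\renewcommand{\d}{\textup{\textsf{d}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\begin{document}

\title{Degeneracy and colouring of graphs with a forbidden separable minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $H$ on $h$ vertices is Hadwiger-amenable if minimum degree $h-1$ forces an $H$ minor. Norin and Turcotte proved that large bipartite graphs of bounded degree in a family with strongly sublinear separators are Hadwiger-amenable. We extend this to $5$-colourable graphs with at most three vertices of degree $h-O(1)$. Both five and three are best possible. In particular, all large planar graphs are Hadwiger-amenable, and we characterize the minor-closed families that share this property. For every large $H$ in a family with strongly sublinear separators, with no further hypothesis, we show that $H$-minor-free graphs are $(h-1)$-choosable, and we determine the minimum degree forcing an $H$ minor up to $o(h)$.
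\end{abstract}

\maketitle

\section{Introduction}

Hadwiger~\cite{Had} conjectured in 1943 that graphs without a $K_t$ minor are $(t-1)$-colourable.\footnote{Graphs are finite and simple. We write $H\preceq G$ if $H$ is a minor of $G$, and $\v(G)$, $\e(G)$, $\delta(G)$ for the order, the number of edges and the minimum degree of $G$. A graph is \emph{$k$-choosable} if it can be properly coloured from any assignment of lists of size $k$. We write $sJ$ for $s$ disjoint copies of $J$, and $K^*_{s,t}$ for $K_{s,t}$ with the side of size $s$ made into a clique.} This holds for $t\le 6$~\cite{RST}, but a recent preprint~\cite{OAI} announces counterexamples for large $t$. The list version was already known to fail~\cite{BJW}. We study two questions of Seymour in which $K_t$ is replaced by another graph.

\begin{que}[Seymour \cite{Sey16,Sey17}]\label{q:col}
For which graphs $H$ are all $H$-minor-free graphs $(\v(H)-1)$-colourable?
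\end{que}

\begin{que}[Seymour \cite{Sey17}]\label{q:deg}
Which graphs $H$ are minors of all non-null graphs of minimum degree at least $\v(H)-1$?
\end{que}

The graph $K_{\v(H)-1}$ shows that neither bound can be lowered. Following Norin and Turcotte~\cite{NT}, we call the graphs in Question~\ref{q:deg} \emph{Hadwiger-amenable}, or \emph{HA}. By greedy colouring, they also satisfy Question~\ref{q:col} and its list version.

\begin{thm}[Norin and Turcotte \cite{NT}]\label{t:NT}
Let $\mathcal F$ be a family with strongly sublinear separators and let $\Delta\in\N$. Every sufficiently large bipartite $H\in\mathcal F$ of maximum degree at most $\Delta$ is HA.
\end{thm}

Here $\mathcal F$ has \emph{strongly sublinear separators} if it is closed under subgraphs and its $n$-vertex members have balanced separations of order $O(n^{1-c})$ for some $c>0$. Every proper minor-closed family is an example~\cite{AST}. It is also shown in~\cite{NT} that $sK_7$ and $K_{s,t}$ are not HA when $1\ll s\ll t$, so the hypotheses on $H$ cannot simply be deleted.

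Since then, Liu and Yoo~\cite{LY} have proved that a wide class of apex-outerplanar graphs, of all orders, are HA. Fischer and Steiner~\cite{FS} showed that any graph becomes HA when enough isolated vertices are added. They also showed that the list version of Question~\ref{q:col} fails for almost all graphs with $h$ vertices and $Ch\log h$ edges, where $C$ is a large constant. Kostochka~\cite{Kos} proved that $K^*_{s,t}$ satisfies Question~\ref{q:col} for $t\gg s$. Woodall~\cite{Woo} conjectured that every $K_{s,t}$ satisfies the list version. Steiner~\cite{Ste} disproved this for large comparable $s$ and $t$, and left the case $t\gg s$ as an open problem.

We work with a weaker notion of separability. A non-null graph $H$ is \emph{$\eta$-separable} if one can delete at most $\eta\v(H)$ vertices so that each remaining component has at most $\eta\v(H)$ vertices. It is \emph{$D$-degenerate} if each non-null subgraph has a vertex of degree at most $D$. If $\mathcal F$ has strongly sublinear separators, then its members are $D$-degenerate for some $D$, and for every $\eta>0$ its sufficiently large members are $\eta$-separable (see~\cite[Lemma 7.1]{HNW}). Let $\alpha_k(H)$ be the largest order of a $k$-colourable induced subgraph of $H$. Tur\'an graphs show (Lemma~\ref{l:turan}) that every HA graph satisfies
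\begin{equation}\label{e:nec}
\alpha_k(H)>\frac{k-2}{k-1}\,\v(H)\qquad\text{for all }k\ge3.
\end{equation}
Our main result is that this condition is close to sufficient. Let $m(H)$ be the largest minimum degree of a non-null $H$-minor-free graph, so that $H$ is HA exactly when $m(H)=\v(H)-2$.

\begin{thm}\label{t:main}
For every $D\in\N$ there exists $C$ such that for every $\eps>0$ there exists $\eta>0$ with the following property. Let $H$ be a $D$-degenerate $\eta$-separable graph with
\[
\alpha_k(H)\ge\Big(\frac{k-2}{k-1}+\eps\Big)\v(H)\qquad\text{for }3\le k\le D.
\]
Then $m(H)\le\v(H)+C$. If moreover at most three vertices of $H$ have degree at least $\v(H)-C$, then $H$ is HA.
\end{thm}

\begin{cor}\label{c:main}\leavevmode
\begin{enumerate}[label=\normalfont(\alph*)]
\item For every family $\mathcal F$ with strongly sublinear separators there exists $C$ such that every sufficiently large $5$-colourable $H\in\mathcal F$ with at most three vertices of degree at least $\v(H)-C$ is HA.
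\item All sufficiently large graphs in a minor-closed family are HA if and only if, for some $s$, the family contains neither $sK_6$ nor $K_{4,s}$.
\item For a non-null graph $J$, the graph $sJ$ is HA for all large $s$ if and only if $J$ satisfies \eqref{e:nec}.
\end{enumerate}
\end{cor}

In (a), five cannot be replaced by six, nor three by four. Part (b) applies to planar graphs, to graphs on any fixed surface and to $K_5$-minor-free graphs, with no restriction on degrees.

For colouring, both the condition on $\alpha_k$ and the condition on degrees can be dropped.

\begin{thm}\label{t:col}
For every $D\in\N$ there exists $\eta>0$ such that, if $H$ is $D$-degenerate and $\eta$-separable, then every $H$-minor-free graph is $(\v(H)-1)$-choosable.
\end{thm}

Thus Question~\ref{q:col} has a positive answer for all but finitely many members of any family with strongly sublinear separators. Taking $H=K^*_{s,t}$ proves Woodall's conjecture for $t\gg s$.

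Finally, we find $m(H)$ asymptotically whether or not \eqref{e:nec} holds. Put
\[
\varphi_k(H)=\Big(1-\frac1k\Big)\big(2\v(H)-\alpha_k(H)\big),\qquad \varphi(H)=\sup_{k\ge2}\varphi_k(H),
\]
and note that $\v(H)\le\varphi(H)\le2\v(H)$.

\begin{thm}\label{t:asym}
For all $D\in\N$ and $\eps>0$ there exists $\eta>0$ such that every $D$-degenerate $\eta$-separable graph $H$ satisfies $\varphi(H)-2\le m(H)\le\varphi(H)+\eps\v(H)$.
\end{thm}

For large graphs in a family with strongly sublinear separators, Question~\ref{q:deg} remains undecided in two situations: when \eqref{e:nec} holds with only $o(\v(H))$ to spare, and when four or more vertices have degree $\v(H)-O(1)$. Both include graphs that are not HA. We use the regularity lemma, so our bounds on $\eta$ are poor.

Section~\ref{s:outline} deduces the results above from several auxiliary statements, whose proofs fill Sections~\ref{s:small}--\ref{s:assemble}. The constructions are in Section~\ref{s:tight}.

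\section{Proof outline}\label{s:outline}

Until Section~\ref{s:tight}, $H$ is a $D$-degenerate graph and $h=\v(H)$. Thus $\e(H)\le Dh$ and $H$ is $(D+1)$-colourable. In every statement, \emph{$h$ is assumed to be sufficiently large in terms of the constants in that statement}. This costs nothing, since an $\eta$-separable graph has at least $1/\eta$ vertices. We abbreviate $\alpha_k(H)$ and $\varphi_k(H)$ to $\alpha_k$ and $\varphi_k$. A vertex is not counted among its own non-neighbours, and it is \emph{universal} if it has none.

\subsection{Tools}

\subsubsection*{Models and linkages}
A \emph{model} of $H$ in $G$ consists of disjoint non-empty connected vertex sets, one for each vertex of $H$, such that the sets of adjacent vertices are joined by an edge. These are its \emph{branch sets}. A model exists if and only if $H\preceq G$. A set $U\subseteq V(G)$ is \emph{$x$-linked in $G$} if any at most $x$ disjoint pairs of vertices of $U$ can be joined by disjoint paths of $G$.

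\begin{thm}\label{t:classic}
Let $k\in\N$ and let $G$ be a non-null graph.
\begin{enumerate}[label=\normalfont(\alph*)]
\item \textup{(Mader \cite{Mad})} If $G$ has average degree at least $4k$, it has a $k$-connected subgraph.
\item \textup{(Thomas and Wollan \cite{TW})} If $G$ is $10k$-connected, then $V(G)$ is $k$-linked in $G$.
\item \textup{(Hajnal and Szemer\'edi \cite{HS})} If $G$ has maximum degree less than $k$, it has a $k$-colouring whose classes differ in size by at most one.
\item \textup{(Noel, Reed and Wu \cite{NRW})} If $G$ is $k$-colourable and $\v(G)\le2k+1$, then $G$ is $k$-choosable.
\end{enumerate}
\end{thm}

\begin{lem}\label{l:subdiv}
Let $J$ be a graph with $V(J)\subseteq V(L)$, where $L$ is $(10\e(J)+\v(J))$-connected. Then $L$ contains a subdivision of $J$ in which each vertex of $J$ represents itself.
\end{lem}

\begin{proof}
For each edge $uv$ of $J$ choose a neighbour of $u$ and a neighbour of $v$ in $L-V(J)$, with all choices distinct. Link these pairs in $L-V(J)$ by Theorem~\ref{t:classic}(b).
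\end{proof}

\subsubsection*{Torsos}
As in~\cite{NT}, we pass to a well-connected part of the host graph. We also use the discarded part to supply edges and vertices at the boundary. Inductions that carry a distinguished subgraph in this way go back to Mader, and one is used in~\cite{LY}.

A pair $(G,K)$ is \emph{admissible} if $K\subsetneq V(G)$ is a clique, possibly empty, and all vertices outside $K$ have degree at least $h-1$. It is \emph{matched} if some matching between $K$ and $V(G)\setminus K$ covers $K$. Let $G^+$ be obtained from $G$ by adding $|K|$ new vertices that form a clique together with $K$. An admissible pair $(G,K)$ is a \emph{$\kappa$-torso} of a graph $G_0$ if
\begin{itemize}
\item $G$ arises from an induced subgraph of $G_0$ by making $K$ a clique,
\item each vertex of $G-K$ has the same neighbours in $G$ as in $G_0$, and
\item $|K|\le\kappa h$ and $H\not\preceq G^+$.
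\end{itemize}
Put $\kappa_0=1/(200(D+2))$. The next lemma is proved in Section~\ref{s:assemble}.

\begin{lem}\label{l:torso}
Let $0<\kappa\le\kappa_0$. Every non-null $H$-minor-free graph $G_0$ with $\delta(G_0)\ge h-1$ has a matched $\kappa$-torso $(G,K)$ such that $V(G)\setminus K$ is $(\kappa h/2)$-linked in $G$.
\end{lem}

\subsubsection*{Robust subgraphs}
By splitting $h-\alpha_k$ of its vertices in two, one can obtain $H$ as a minor of a $k$-partite graph of order $2h-\alpha_k$. Accordingly, we give a clique on $k\ge2$ vertices the \emph{weight}
\[
\frac{k}{2h-\alpha_k}=\frac{k-1}{\varphi_k}.
\]
A graph is \emph{$\rho$-robust} if, after the deletion of any at most $\rho h^2$ edges, it contains disjoint cliques of total weight at least $1+\rho$. Separability is used only in the following theorem, proved in Sections~\ref{s:components} and~\ref{s:assemble}.

\begin{thm}\label{t:embed}
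For all $D\in\N$ and $\Lambda,\rho,\kappa>0$ there exists $\eta>0$ with the following property. Suppose that $H$ is $\eta$-separable, that $F$ is a $\rho$-robust subgraph of $G$ with $\v(F)\le\Lambda h$, and that $V(F)$ is $\kappa h$-linked in $G$. Then $H\preceq G$.
\end{thm}

\subsection{Proof outline}

We distinguish cases by the order of the torso. If it is close to $h$, we use two lemmas from Section~\ref{s:small}.

\begin{lem}\label{l:small}
For every $D$ there exist $\nu>0$ and $C_0\in\N$ with the following property. Let $(G,K)$ be a matched admissible pair with $|K|\le\nu h$, $\v(G)\le(1+\nu)h$ and $H\not\preceq G^+$. Then $|K|\le C_0$ and $\v(G)\le h+C_0$.
\end{lem}

\begin{lem}\label{l:tiny}
For all $D,r\in\N$ there exists $C\ge r$ with the following property. Let $(G,K)$ be an admissible pair with $|K|\le r$ and $\v(G)\le h+r$. Then $H\preceq G$ if either
\begin{enumerate}[label=\normalfont(\alph*)]
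\item at most three vertices of $H$ have degree at least $h-C$, or
\item the complement of $G-K$ has no matching with $r+1$ edges.
\end{enumerate}
\end{lem}

In larger torsos we find a robust subgraph, using two lemmas from Section~\ref{s:robust}.

\begin{lem}\label{l:degree}
For all $D$ and $0<\mu\le1$ there exist $\Lambda,\rho>0$ with the following property. Let $t\le3h$ and $r\ge2$ be integers, possibly depending on $h$, with $t\ge(1+\mu)\varphi_k$ for $2\le k\le r$. Every $H$-minor-free graph $G$ with
\[
\delta(G)\ge t+\mu h\qquad\text{and}\qquad\v(G)\ge\frac{rt}{r-1}+\mu h
\]
has a $\rho$-robust subgraph with at most $\Lambda h$ vertices.
\end{lem}

\begin{lem}\label{l:chrom}
For all $D$ and $0<\kappa\le\kappa_0$ there exists $\rho>0$ such that every graph $F$ with $(1+19\kappa)h\le\v(F)\le2h$ and $\delta(F),\chi(F)\ge(1-2\kappa)h$ is $\rho$-robust.
\end{lem}

Since $H$ is $(D+1)$-colourable, we have
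\begin{equation}\label{e:phi}
\varphi_2\le\Big(1-\frac1{D+1}\Big)h,\qquad\text{and}\qquad\varphi_k=\Big(1-\frac1k\Big)h\quad\text{for }k>D.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\nu,C_0$ from Lemma~\ref{l:small}, and take $C$ from Lemma~\ref{l:tiny} applied with $C_0$ in place of $r$. Given $\eps$, put
\[
r=\Big\lceil\frac2\nu\Big\rceil+1,\qquad \mu=\frac14\min\Big(\frac\eps2,\frac1{D+1},\frac1r\Big),\qquad \kappa=\min(\kappa_0,\mu),\qquad t=\lceil(1-3\mu)h\rceil.
\]
The hypothesis gives $\varphi_k\le(1-\eps/2)h$ for $3\le k\le D$. With \eqref{e:phi}, this yields $\varphi_k\le(1-4\mu)h$, and hence $t\ge(1+\mu)\varphi_k$, for $2\le k\le r$.

We may assume that $m(H)\ge h-1$. Apply Lemma~\ref{l:torso} to an $H$-minor-free graph of minimum degree $m(H)$, obtaining $(G,K)$. Then $\delta(G-K)\ge t+\mu h$. If $\v(G)>(1+\nu)h$, then
\[
\v(G-K)\ge(1+\nu/2)h+\mu h\ge\frac{rt}{r-1}+\mu h.
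\]
Lemma~\ref{l:degree} for $G-K$ and Theorem~\ref{t:embed} now give $H\preceq G$ when $\eta$ is small, a contradiction. So Lemma~\ref{l:small} applies, and gives $|K|\le C_0$ and $m(H)<\v(G)\le h+C_0$. Under the additional hypothesis on degrees, Lemma~\ref{l:tiny}(a) gives the contradiction $H\preceq G$, so in that case $m(H)=h-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
In (a), and in the sufficiency part of (b), the family has strongly sublinear separators. Let $D$ bound the degeneracy of its members and put $\eps=1/(20D)$. For $3\le k\le D$ we have
\[
\frac{\min(k,5)}5\ge\frac{k-2}{k-1}+2\eps.
\]
Hence the condition on $\alpha_k$ in Theorem~\ref{t:main} holds whenever $H$ can be made $5$-colourable by deleting at most $\eps h$ vertices. This proves (a).

For (b), suppose the family contains neither $sK_6$ nor $K_{4,s}$, and let $H$ be a large member. Then $H$ is $(\eps/s)$-separable. Delete the corresponding separator, and the at most $s-1$ remaining components that have a $K_6$ minor. At most $\eps h$ vertices are lost, and the rest is $5$-colourable by~\cite{RST}. Four vertices of degree at least $h-C$ would have at least $h-4C\ge s$ common neighbours, which is excluded. So $H$ is HA. Conversely, if no such $s$ exists, the family contains every $sK_6$ or every $K_{4,s}$. In the second case it contains every $K^*_{4,s}$, as $K^*_{4,s}\preceq K_{4,s+6}$. Lemmas~\ref{l:turan} and~\ref{l:four} then give infinitely many members that are not HA.

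Part (c) follows from Theorem~\ref{t:main} and Lemma~\ref{l:turan}, since $\alpha_k(sJ)=s\alpha_k(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:col}]
Take $\nu,C_0$ from Lemma~\ref{l:small} and put $\kappa=\min(\kappa_0,\nu/20)$. Suppose $G_0$ is an $H$-minor-free graph of least order that is not $(h-1)$-choosable. Then $\delta(G_0)\ge h-1$. Let $(G,K)$ be given by Lemma~\ref{l:torso}, and put $F=G-K$ and $q=h-1-|K|$. Thus $\delta(F)\ge q\ge(1-2\kappa)h$. The graph $F$ is not $q$-choosable, since otherwise any list colouring of $G_0-V(F)$ would extend to $G_0$.

If $\v(F)>2q$, apply Lemma~\ref{l:degree} to $F$ with $r=2$, $\mu=1/(4(D+1))$ and $t=\lceil(1-3\mu)h\rceil$, as \eqref{e:phi} permits. Theorem~\ref{t:embed} then gives $H\preceq G$, a contradiction. So $\v(F)\le2q$, and $\chi(F)>q$ by Theorem~\ref{t:classic}(d).

If $\v(G)>(1+\nu)h$, then Lemma~\ref{l:chrom} and Theorem~\ref{t:embed} again give $H\preceq G$. So Lemma~\ref{l:small} applies, and gives $|K|\le C_0$ and $\v(G)\le h+C_0$. In particular $\v(F)\le q+C_0+1$. By Lemma~\ref{l:tiny}(b), the complement of $F$ has a matching with $C_0+1$ edges. Hence $\chi(F)\le q$, a contradiction.
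\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asym}]
The lower bound is in Lemma~\ref{l:turan}. For the upper bound assume $\eps\le1$, and put $\mu=\eps/5$, $\kappa=\min(\kappa_0,\mu)$ and $t=\lceil(1+\mu)\varphi(H)\rceil\le3h$. If $m(H)>\varphi(H)+\eps h$, then Lemma~\ref{l:torso} gives a torso $(G,K)$ with $\delta(G-K)\ge\varphi(H)+4\mu h\ge t+\mu h$. Thus $\v(G-K)\ge t+1+\mu h$. Lemma~\ref{l:degree} with $r=t+1$ and Theorem~\ref{t:embed} give $H\preceq G$, a contradiction.
\end{proof}

\section{Small case}\label{s:small}

Lemmas~\ref{l:small} and~\ref{l:tiny} both rest on the next lemma. It says that, in a nearly complete host, at most $2D$ vertices of $H$ need special care. An \emph{embedding} is an injective homomorphism. As in~\cite{NT}, we embed an independent set last, by Hall's theorem. The other vertices are placed by a random greedy procedure; compare the packing theorem of Bollob\'as, Kostochka and Nakprasit~\cite{BKN}. Put $\lambda=1/(3(D+1)(2D+1))$.

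\begin{lem}\label{l:extend}
For all $D,b\in\N$ and $0<\gamma\le1$ there exists $0<\beta\le1$ such that $H$ has a set $W$ of at most $2D$ vertices with the following property. Let $W\subseteq P\subseteq V(H)$ with $|P|\le b$, and let $\psi$ be an embedding of $H[P]$ in a graph $G$. Suppose that $N\subseteq Y\subseteq V(G)$ and $d\ge0$ satisfy:
\begin{enumerate}[label=\normalfont(E\arabic*)]
\item $h+\lfloor d/b\rfloor\le\v(G)\le2h$, $|Y|\ge(1-\lambda)h$ and $|N|\ge\gamma h$;
\item each vertex of $Y$ has at most $\beta h$ non-neighbours, and each vertex of $N$ has at most $d$ non-neighbours outside $\psi(P)$;
\item each vertex outside $\psi(P)$ is adjacent to all of $\psi(W)$ and to at least $\gamma h$ vertices of $Y$;
\item $\psi(v)\in Y$ whenever $v\in P$ has a neighbour outside $P$.
\end{enumerate}
Then $\psi$ extends to an embedding of $H$ in $G$.
\end{lem}

\begin{proof}
At least $h/(2D+1)$ vertices of $H$ have degree at most $2D$, so some independent set $I$ of such vertices has $|I|\ge3\lambda h$. Define
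\[
c_0=\min\Big(\lambda,\frac\gamma{40D}\Big),\qquad \zeta_i=\frac{c_i}8\Big(\frac\gamma8\Big)^{2D},\qquad c_{i+1}=\frac{\zeta_i^2}{8D^2b},
\]
and let $\beta$ be sufficiently small in terms of $D,b,\gamma$.

Choose $W\subseteq V(H)$ of maximum size $i$ such that at least $c_ih$ vertices of $I$ are adjacent to all of $W$. The empty set qualifies, and $i\le2D$. Write $c=c_i$, $\zeta=\zeta_i$ and $\theta=c_{i+1}$, and let $I'$ consist of $\lceil ch\rceil$ of these vertices of $I$. By maximality, each vertex outside $W$ has fewer than $\theta h$ neighbours in $I'$. For $u\in I'$ put $A_u=N_H(u)\setminus W$.

Suppose that the vertices of $H$ are marked independently with probability $q$. For $J\subseteq I'$, let $X_J$ count the $u\in J$ for which $A_u$ has no marked vertex. Then
\begin{equation}\label{e:moments}
\mathbb E X_J\ge(1-q)^{2D}|J|,\qquad \operatorname{Var}X_J\le4D^2\theta qh^2.
\end{equation}
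Indeed, at most $2D\theta h^2$ ordered pairs $(u,u')$ have $A_u\cap A_{u'}\ne\emptyset$. Each contributes covariance at most $2Dq$, and the other pairs contribute nothing.

Now let $P,\psi,G,N,Y,d$ be given. The set $J=\{u\in I'\setminus P:A_u\cap P=\emptyset\}$ has size at least $ch-b-b\theta h\ge ch/2$. Apply \eqref{e:moments} with $q=1/2$, and Chebyshev's inequality. We obtain a red--blue colouring of $V(H)$ and sets $I_1,I_2\subseteq J$, each of size at least $2^{-2D}ch/4$, such that $A_u$ is entirely red for $u\in I_1$ and entirely blue for $u\in I_2$.

Put $\Delta=40D/\gamma$ and order $V(H)\setminus(P\cup I)$ as follows. First come the vertices of degree greater than $\Delta$, arranged so that each has at most $D$ earlier neighbours. Next come the other vertices with a neighbour in $I'$. We call the vertices of these two groups \emph{early}; there are at most $\gamma h/10+2D$ of them. The rest come last. Each vertex has at most $\Delta+b$ neighbours that precede it or lie in $P$.

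Embed the vertices in this order. The \emph{target} of a red early vertex is $N$, and that of any other vertex is $Y$. Choose each image uniformly among the unused vertices of the target that are adjacent to the images of all embedded neighbours. By (E2) and (E4), adjacency excludes at most $(\Delta+b)\beta h$ vertices. So at most $\gamma h/4$ vertices of the target are unavailable to an early vertex. At most $h-|I|+b+(\Delta+b)\beta h<|Y|$ are unavailable to a later one. Hence the procedure never fails.

Let $x\in V(G)\setminus\psi(P)$ have $a_x$ non-neighbours in $N$. If $a_x\le|N|/2$, put $I_x=I_1$ and $q_x=4a_x/(3|N|)$. Otherwise put $I_x=I_2$ and $q_x=1-\gamma/4$. Given any history, a vertex of $\bigcup_{u\in I_x}A_u$ is mapped to a non-neighbour of $x$ with probability at most $q_x$. In the first case this is because at least $3|N|/4$ vertices are available. In the second it is because, by (E3), at least $3\gamma h/4$ of the at most $2h$ available vertices are adjacent to $x$. In both cases $q_x\le1-\gamma/4$ and $q_x\le2a_x/|N|$, so $\sum_xq_x\le2d$ by (E2).

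Call $x$ \emph{bad} if fewer than $\zeta h$ vertices $u\in I_x$ have no vertex of $A_u$ mapped to a non-neighbour of $x$. By coupling step by step, the number of such $u$ stochastically dominates $X_{I_x}$ with $q=q_x$, whose mean is at least $2\zeta h$. By \eqref{e:moments}, the expected number of bad vertices is at most
\[
\sum_x\frac{4D^2\theta q_x}{\zeta^2}\le\frac db.
\]
Fix an outcome with at most $\lfloor d/b\rfloor$ bad vertices. By (E1) there is a set $U$ of $|I\setminus P|$ unused vertices that are not bad. Join $u\in I\setminus P$ to $x\in U$ if $x$ is adjacent to the images of all neighbours of $u$. Each $u$ is joined to all but at most $2D\beta h\le\zeta h$ vertices of $U$. By (E3), each $x$ is joined to at least $\zeta h$ vertices. These two bounds imply Hall's condition, and a perfect matching completes the embedding.
\end{proof}

Below we use that contracting edges and deleting vertices never increases the number of non-neighbours of a vertex.

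\begin{proof}[Proof of Lemma~\ref{l:small}]
Put $\ell(x)=2+200\ln(2x+1)$, and choose $s\in\N$ with $2D\ell(x)\le x/2$ for all $x\ge s$. Let $B=2D(s+1)$ and $b=B+s$. Take $\beta$ and $W$ from Lemma~\ref{l:extend} with $\gamma=1/100$. Let $C_0=3b+\lceil4(s+2b)/\beta\rceil$, and let $\nu$ be sufficiently small in terms of $\lambda$ and $\beta$.

Write $Y=V(G)\setminus K$ and $\v(G)=h+d$. Each vertex of $Y$ has at most $d\le\nu h$ non-neighbours. We suppose that $d>C_0$ or $|K|>C_0$, and show that $H\preceq G^+$.

\smallskip\noindent\textbf{Step 1: merging vertices of low degree.}
Let $K_0$ be the set of vertices of $K$ with fewer than $h/50$ neighbours in $Y$. Choose an integer $j\ge0$ such that at least half the vertices of $Y$ have at least $j$ neighbours in $K_0$, and at least half have at most $j$. Let $N$ be the set of vertices of the second kind. For each vertex of the first kind, \emph{select} exactly $j$ of its edges to $K_0$. Let $K_1$ consist of the $\lfloor|K_0|/2\rfloor$ vertices of $K_0$ that meet the fewest selected edges.

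We claim that $K_0\setminus K_1$ contains $2j$ disjoint sets, each with at least $h/50$ neighbours in $Y$. Assume $j\ge1$. Then $K_0\setminus K_1$ meets more than $jh/5$ selected edges. Build the sets one at a time. Let $U$ be the set of vertices of $Y$ joined to the current set by selected edges. While $|U|<h/50$, add an unused vertex more than half of whose selected edges end outside $U$. This rule ensures that each set meets at most $2|U|<4h/50$ selected edges. So the unused vertices always meet more than $jh/5-8jh/50=2jh/50$ selected edges. Fewer than $jh/50$ of these end in $U$ while $|U|<h/50$, so a suitable vertex exists. The claim follows.

Contract each of the $2j$ sets to a vertex, and let $K'$ consist of these vertices and $K\setminus K_0$. Every vertex of $Y\cup K'$ has at least $h/50$ neighbours in $Y$. Put $p=d-|K_0|+2j\le d$, so that $|Y\cup K'|=h+p$. A vertex of $N$ has at least $h-1-j$ neighbours in $G-K_0$. Hence $p\ge j$, and each vertex of $N$ has at most $p+j\le2p$ non-neighbours in $Y\cup K'$.

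\smallskip\noindent\textbf{Step 2: gaining spare vertices.}
We find a minor of $G^+$ consisting of the graph on $Y\cup K'$, possibly with extra edges, and a set $X$ of further vertices, where $|X|\le s$ and $p+|X|\ge s$. We also find $T\subseteq Y\cup K'$ of size $B$ such that $X\cup T$ is a clique and each vertex of $T$ has at most $\beta h$ non-neighbours.
\begin{itemize}
\item If $p\ge s$, take $X=\emptyset$ and choose $T\subseteq Y$ greedily.
\item Otherwise, if $|K_1|\ge b$, let $X$ consist of $s$ vertices of $K_1$. Contract $B$ other vertices of $K_1$ into their matching partners in $Y$, and let $T$ be the set of these partners.
\item In the remaining case $|K_0|<2b$ and $d<s+2b\le C_0$, so $|K|>C_0$. There are at most $2dh$ non-adjacent pairs between $K$ and $Y$. So at most $4d/\beta$ vertices of $K$ have more than $\beta h/2$ non-neighbours in $G$. Let $T$ consist of $B$ other vertices of $K\setminus K_0$, and let $X$ consist of $s$ vertices of $G^+-V(G)$.
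\end{itemize}
In each case delete all vertices outside $Y\cup K'\cup X$.

\smallskip\noindent\textbf{Step 3: embedding.}
Choose a set $S\subseteq V(H)\setminus W$ of $|X|$ vertices of degree at most $2D$, and put $P=W\cup S\cup N_H(S)$. Then $|P\setminus S|\le B$. Let $\psi$ map $S$ onto $X$, and $P\setminus S$ injectively into $T$.

For each $w\in W$ in turn, we contract vertices of $Y\setminus T$ into $\psi(w)$ until it has no non-neighbour outside $X$. Start with a neighbour in $N\setminus T$. After this, $\psi(w)$ has at most $2p$ non-neighbours outside $X$, and at most $\nu h$ in $Y$. As long as at most $\nu h$ vertices have been used, each non-neighbour outside $X$ is adjacent to at least $h/100$ of the remaining neighbours of $\psi(w)$ in $Y\setminus T$. Since $|Y|\le2h$, contracting a suitable one eliminates at least a $1/200$ fraction of these non-neighbours. So $\ell(p)$ contractions suffice for each $w$. Their total number is at most
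\[
2D\ell(p+|X|)\le(p+|X|)/2\le\nu h.
\]
At least $h+p/2\ge h+\lfloor2p/b\rfloor$ vertices remain. Conditions (E1)--(E4) now hold with $2p$ in place of $d$, and with what remains of $N$ and $Y\cup T$ in place of $N$ and $Y$. Hence $H\preceq G^+$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tiny}]
Put $b=2D(r+1)$, $\gamma=2^{-r-1}$ and $C=b+(D+1)r$, and take $W$ from Lemma~\ref{l:extend}. We will apply that lemma with $d=r$, so that $\lfloor d/b\rfloor=0$.

Each vertex of $Y=V(G)\setminus K$ has at most $\v(G)-h\le r$ non-neighbours. Choose $N\subseteq Y$ with $|N|\ge2^{-r}|Y|$ whose vertices all have the same set $Z$ of non-neighbours in $K$. Then $G'=G-Z$ has $h+p$ vertices for some $p\ge0$. In $G'$, each $y\in N$ has at most $p$ non-neighbours, all in $Y$. Let $M(y)$ consist of $y$ and these non-neighbours.

In case (b), all but at most $2r(r+1)$ vertices of $Y$ have no non-neighbour in $Y$. So $N$ contains $2D$ universal vertices of $G'$. Map $P=W$ into these and apply Lemma~\ref{l:extend} to $G'$.

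Consider case (a). Call two vertices of $Y$ \emph{distant} if their distance in the complement of $G[Y]$ is at least five. This complement has maximum degree at most $r$, so we can always choose a vertex of $N$ distant from any bounded number of given vertices.

We first obtain three universal vertices while keeping at least $h$ vertices. If three vertices of $N$ are universal in $G'$, there is nothing to do. Otherwise $p\ge1$.
\begin{itemize}
\item Suppose $p\ge2$. Take $y_0\in N$ and distinct $z_1,\dots,z_p\in Y\setminus\{y_0\}$ that include all non-neighbours of $y_0$ in $G'$. Choose $y_1,\dots,y_p\in N$ distant from these vertices and from each other. Contract the edges $y_iz_i$. The $p$ new vertices and $y_0$ are now universal.
\item Suppose $p=1$. Take distant $y_1,y_2\in N$ with $M(y_i)=\{y_i,z_i\}$ and $z_i\ne y_i$. Then $z_1,z_2$ are adjacent and have no common non-neighbour in $Y$. Contract $z_1z_2$ to a vertex $z$. If $z_1$ has a neighbour in $Z$, contract that neighbour into $z$ instead of deleting it; this makes $z$ adjacent to all of $K\setminus Z$. If not, then $z_1$ has at most $p=1$ non-neighbours in $G'$, namely $y_1$, so $z$ is already adjacent to all of $K\setminus Z$. Now $z,y_1,y_2$ are universal.
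\end{itemize}
Call the resulting minor $G''$, and count its contracted vertices, which are universal, as members of $Y$.

Map the vertices of $W$ of degree at least $h-C$ injectively to the three universal vertices. For the other $w\in W$, choose vertices $y_w\in N$ distant from each other and from all vertices of $Y$ used above. The sets $M(y_w)$ are disjoint and completely joined to each other. Each such $w$ has at least $C$ non-neighbours in $H$, and any $(D+1)r$ vertices of $H$ include $r$ independent ones. So we can greedily choose disjoint independent sets $P_w$ of $H$ with $P_w\cap W=\{w\}$ and $|P_w|=|M(y_w)|$. Map $P_w$ onto $M(y_w)$, sending $w$ to $y_w$.

This defines an embedding $\psi$ of $H[P]$, where $P=W\cup\bigcup_wP_w$ has at most $b$ vertices. All non-neighbours of vertices of $\psi(W)$ lie in $\psi(P)$. Also $\psi(P)\subseteq Y$, and $K\setminus Z$ is completely joined to $N$. So Lemma~\ref{l:extend} embeds $H$ in $G''$.
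\end{proof}

\section{Minors with small components}\label{s:components}

We now embed what is left of $H$ once a separator and the vertices of large degree are removed.

\begin{lem}\label{l:components}
For all $\Delta\in\N$ and $\Lambda,\rho>0$ there exists $\eta>0$ with the following property. Let $H'$ be an induced subgraph of $H$ with maximum degree at most $\Delta$ and components of order at most $\eta h$. Then $H'\preceq F$ for every $\rho$-robust graph $F$ with $\v(F)\le\Lambda h$.
\end{lem}

\begin{proof}
Assume $\rho\le1\le\Lambda$. A clique on $k$ vertices has weight at most $k/h$, so $\v(F)\ge h$. Put $d=\rho/(4\Lambda^2)$, and choose $\eps>0$ with $(\Delta+2)\eps\le(d/2)^{\Delta+1}\rho/4$.

By the regularity lemma~\cite{Sze}, there are disjoint \emph{clusters} $V_1,\dots,V_M\subseteq V(F)$ of a common size $n\ge h/(2M)$, with $M$ bounded in terms of $\eps$, such that all but at most $(d+3\eps)\v(F)^2\le\rho h^2$ edges lie in $\eps$-regular pairs of clusters of density at least $d$. By robustness, the edges in these pairs span a family $\mathcal Q$ of disjoint cliques of total weight $\omega\ge1+\rho$.

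For each $k\ge2$, define a properly $k$-coloured graph $H_k$ as follows. Properly $k$-colour some $\alpha_k$ vertices of $H$. Replace each uncoloured vertex of $H'$ by two adjacent copies, coloured $1$ and $2$. Represent each edge $uv$ of $H'$ by one edge between differently coloured copies of $u$ and $v$. Then $H_k$ has at most $2h-\alpha_k$ vertices and maximum degree at most $\Delta+1$. Each component $J$ of $H'$ is a minor of a corresponding component $J_k$ of $H_k$, and $\v(J_k)\le2\v(J)$.

Independently for each $J$, choose $Q\in\mathcal Q$ with probability proportional to its weight, and a uniformly random ordering $x_1,\dots,x_k$ of $Q$. Assign the vertices of $J_k$ of colour $i$ to the cluster containing $x_i$. The expected number of vertices assigned through a given vertex of a given $k$-clique of $\mathcal Q$ is
\[
\frac1\omega\cdot\frac k{2h-\alpha_k}\cdot\frac{\v(H_k)}k\le\frac1{1+\rho}\le1-\frac\rho2.
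\]
So the number assigned to a cluster has mean at most $(1-\rho/2)n$. Its variance is at most $\sum_J4\v(J)^2\le4\eta h^2$. For small $\eta$, Chebyshev's inequality gives an outcome in which every cluster is assigned at most $(1-\rho/4)n$ vertices.

Embed the chosen graphs $J_k$ one after another. When we start on $J_k$, give each of its vertices the unused part of its cluster as a candidate set; this has size at least $\rho n/4$. Map each vertex in turn to an unused candidate that is adjacent to at least a $d/2$ fraction of the candidate set of each unembedded neighbour. Then restrict those sets to the neighbourhood of the image. Candidate sets always have size at least $(d/2)^{\Delta+1}\rho n/4\ge(\Delta+2)\eps n$. Regularity rules out at most $(\Delta+1)\eps n$ candidates, and at most $2\eta h<\eps n$ are already used by $J_k$. So the embedding succeeds, and $H'\preceq F$.
\end{proof}

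\section{Finding robust subgraphs}\label{s:robust}

Write $\d(G)=\e(G)/\v(G)$ for the \emph{density} of $G$. We need a special case of a theorem of Norin, Postle and Song.

\begin{thm}[{\cite[Theorem 2.4]{NPS}}]\label{t:NPS}
There exists $C_1>0$ with the following property. If $\d(G)\ge C_1$ and $s\ge1$, then $G$ has a minor of density at least $s\d(G)$, or a subgraph with at most $C_1s^3\d(G)$ vertices and density at least $\d(G)/(C_1s)$.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{l:degree}]
By Theorem~\ref{t:classic}(a) and Lemma~\ref{l:subdiv}, every minor of $G$ has density less than $2(10D+1)h$. So Theorem~\ref{t:NPS} gives $a=a(D,\mu)\in\N$ such that every subgraph of $G$ of density at least $\mu h/8$ contains a \emph{piece}, meaning a non-null subgraph with at most $ah$ vertices and minimum degree at least $h/a$. Put $\Lambda=12a^2+14$ and $\rho=\min(\mu^2/8,1/(9a^2))$. Take a maximal family of at most $12a$ disjoint pieces, and let $U$ be the set of their vertices.

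In each case below we define $F$ with $\v(F)\le\Lambda h$, and let $F'$ be obtained from $F$ by deleting at most $\rho h^2$ edges. Call a vertex \emph{damaged} if it loses more than $\mu h/2$ edges. At most $\mu h/2$ vertices are damaged. It suffices to find disjoint cliques $Q$ in $F'$ with $2\le|Q|\le r$ and $\sum(|Q|-1)\ge t$, since their weight is then at least $1+\mu$. In particular, a matching with $t$ edges is enough.

\smallskip\noindent\textbf{Case 1:} there are $12a$ pieces.
Let $F$ be their union. Any set of at most $6h$ vertices meets some piece in at most $h/(2a)$ vertices, and so misses at least $h^2/(8a^2)>\rho h^2$ edges of that piece. Hence a maximal matching of $F'$ has more than $3h\ge t$ edges.

\smallskip\noindent\textbf{Case 2:} there are fewer pieces, and $\v(G)>\Lambda h$.
By maximality, $\d(G-U)<\mu h/8$. As $G-U$ has at least $14h$ vertices, some set $A$ of $7h$ of them have degree at most $\mu h/2$ in $G-U$. Let $F=G[U\cup A]$. At least $6h$ vertices of $A$ are undamaged, and these have degree at least $t$ in $F'$. Suppose a maximum matching of $F'$ has fewer than $t$ edges. It misses two of these vertices, all of whose neighbours are matched. The two vertices therefore send at least three edges to the ends of one matching edge. This gives an augmenting path, a contradiction.

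\smallskip\noindent\textbf{Case 3:} $\v(G)\le\Lambda h$.
Let $F=G$. Deleting the damaged vertices from $F'$ leaves a graph with $n\ge rt/(r-1)$ vertices and minimum degree at least $t$. Theorem~\ref{t:classic}(c), applied to its complement, partitions it into $n-t$ cliques $Q$ of size at most $\lceil n/(n-t)\rceil\le r$. They satisfy $\sum(|Q|-1)=t$, and we discard those of size one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:chrom}]
Put $R=\lceil2/\kappa\rceil$, and remove from $F$ a maximal family of disjoint independent sets of size $R$. There are at most $\kappa h$ of them, so the bound on $\chi(F)$ shows that at least $(1-3\kappa)h$ vertices remain. Let $A$ consist of $\lceil(1-3\kappa)h\rceil$ remaining vertices, and put $B=V(F)\setminus A$. Then $|B|\ge21\kappa h$.

Let $\rho\le\kappa^2/2$ be sufficiently small, and let $F'$ be obtained by deleting at most $\rho h^2$ edges. Every $A'\subseteq A$ with $|A'|\ge\kappa h$ contains a clique of $F'$ of size $D+1$. To see this, choose a random subset of $A'$ whose size is the Ramsey number of $K_{D+1}$ versus an independent $R$-set. With positive probability it spans no deleted edge, and it has no independent $R$-set in $F$.

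All but at most $\kappa h$ vertices have degree at least $(1-3\kappa)h$ in $F'$. We choose $\lceil5\kappa h\rceil$ disjoint cliques of $F'$ as follows. Pick an unused vertex $y\in B$ of at least this degree. If $y$ has an unused neighbour in $B$, take the edge between them. Otherwise $y$ has at least $\kappa h$ unused neighbours in $A$, because at most $(D+2)\lceil5\kappa h\rceil\le h/4$ vertices are ever used. In this case take $y$ together with a clique of $D+1$ of these neighbours. Each step uses at most two vertices of $B$, so $y$ can always be found.

Finally, cover all but at most $\kappa h$ of the unused vertices of $A$ by disjoint cliques of size $D+1$. An edge has weight at least $1/h$, and a clique of size $k>D$ has weight $k/h$. So the total weight is at least $(|A|-\kappa h+5\kappa h)/h\ge1+\kappa$.
\end{proof}

\section{Assembling the minor}\label{s:assemble}

It remains to prove Lemma~\ref{l:torso} and Theorem~\ref{t:embed}. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$.

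\begin{proof}[Proof of Lemma~\ref{l:torso}]
The pair $(G_0,\emptyset)$ is a $\kappa$-torso. Choose a $\kappa$-torso $(G,K)$ with $\v(G)$ minimum, and put $Y=V(G)\setminus K$. Note that $|Y|\ge(1-\kappa)h$.

Suppose $(G,K)$ is not matched. Take a minimal $K_1\subseteq K$ whose set $Y_1$ of neighbours in $Y$ is smaller than $K_1$. By Hall's theorem, all but one vertex of $K_1$ can be matched onto $Y_1$. Let $G'$ be $G-K_1$ with $K'=(K\setminus K_1)\cup Y_1$ made into a clique. Contracting the matching shows that $(G')^+\preceq G^+$. So $(G',K')$ is a smaller $\kappa$-torso, a contradiction.

Call a separation $(A,B)$ of $G$ \emph{essential} if both $A\setminus B$ and $B\setminus A$ meet $Y$. We claim that none has order at most $\kappa h$. Otherwise, take an essential separation of least order $k\le\kappa h$, and put $X=A\cap B$. As $K$ is a clique, we may assume $K\subseteq B$.

The graph $G[Y\setminus A]$ has minimum degree at least $h-1-2\kappa h$, so it has an $\lceil h/10\rceil$-connected subgraph $L$. There are $k$ disjoint paths from $X$ to $V(L)$ in $G[B]$. If not, Menger's theorem gives a separation $(A',B')$ of $G[B]$ of order less than $k$ with $X\subseteq A'$ and $V(L)\subseteq B'$. Then $(A\cup A',B')$ is an essential separation of order less than $k$, which is impossible. We take the paths to meet $L$ only in their last vertices.

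Let $G'$ be $G[A]$ with $X$ made into a clique. By minimality, $(G',X)$ is not a $\kappa$-torso, so $(G')^+$ contains a model of $H$. Let $X^+$ consist of $X$ and the $k$ added vertices. Choose a spanning tree of each branch set, and one edge representing each edge of $H$. Let $J$ be the graph on $X^+$ formed by the chosen edges with both ends in $X^+$. At most $2k$ of its edges are tree edges. The others represent distinct edges among at most $2k$ vertices of $H$. Hence $\e(J)\le2(D+1)k$, and $10\e(J)+\v(J)\le h/10$.

Contract the $k$ paths, so that $X\subseteq V(L)$, and identify $X^+\setminus X$ with any $k$ other vertices of $L$. By Lemma~\ref{l:subdiv}, $L$ contains a subdivision of $J$ on these vertices. Together with $G[A]$ this gives $H\preceq G$, a contradiction. The claim follows.

Finally, let $T\subseteq Y$ be the union of at most $\kappa h/2$ disjoint pairs. Take an $\lceil h/10\rceil$-connected subgraph $L$ of $G[Y]$. By the claim and Menger's theorem, there are $|T|$ disjoint paths from $T$ to $V(L)$, meeting $L$ only in their last vertices. Theorem~\ref{t:classic}(b) links these vertices in $L$ in the required pairs.
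\end{proof}

The next lemma restores a small set of vertices of arbitrary degrees. Setting aside a reservoir to reconnect a separable graph is an idea used in~\cite{HNW,NT}; see also~\cite{HKL}. Here $G$ may be arbitrarily large, so we first show that the connecting paths can be made to use few vertices of $F$.

\begin{lem}\label{l:restore}
For all $D\in\N$ and $\Lambda,\rho,\kappa>0$ there exists $\sigma>0$ with the following property. Let $F$ be a non-null subgraph of $G$ such that $\v(F)\le\Lambda h$, $\delta(F)\ge\rho h$ and $V(F)$ is $\kappa h$-linked in $G$. Let $S\subseteq V(H)$ with $|S|\le\sigma h$. If $H-S\preceq F-Z$ for every $Z\subseteq V(F)$ with $|Z|\le\rho h$, then $H\preceq G$.
\end{lem}

\begin{proof}
We may assume $S\ne\emptyset$. Put $c=\rho/\Lambda\le1$, choose $\ell\in\N$ with $(1-c/2)^\ell\le c/4$, and let $\sigma$ be sufficiently small. Put $t=\ell|S|$.

For each $v\in S$ choose vertices $x_{v,1},\dots,x_{v,\ell}$ of $F$ such that all but at most $\rho h/4$ vertices of $F$ have a neighbour among them. Choose also a neighbour $y_{v,i}$ of each $x_{v,i}$ in $F$, with all $2t$ vertices distinct. This can be done greedily. Indeed, every vertex always has at least $\rho h/2\ge c\v(F)/2$ unused neighbours, so some unused vertex is adjacent to a $c/2$ fraction of any given set.

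Join $y_{v,i}$ to $x_{v,i+1}$, with indices modulo $\ell$, by $t$ disjoint paths in $G$. Do this so that the set $U$ of vertices of $F$ on the paths is as small as possible. The $\ell$ paths belonging to $v$ form a connected set $B_v$.

We claim that $F[U]$ has no $(10t+1)$-connected subgraph $L$. Otherwise, record the first and last vertex in $L$ of each path that meets $L$, and take an unrecorded vertex $z$ of $L$. Delete from $L$ the vertex $z$ and every vertex that is both first and last on its path. By Theorem~\ref{t:classic}(b), the other recorded pairs can be linked in what remains. Rerouting the paths along this linkage avoids $z$ and contradicts the choice of $U$.

Thus $F[U]$ has average degree less than $44t$. Also, a vertex of $F-U$ has at most three $F$-neighbours on each path, since otherwise a shortcut through it would decrease $|U|$. Summing degrees over $U$ gives
\[
\rho h|U|\le44t|U|+3t\Lambda h.
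\]
For small $\sigma$ it follows that $|U|\le6t/c\le\rho h/4$.

For every $v\in S$, each vertex of $F$ now has at least $\rho h/2$ neighbours in $F-U$ that have a neighbour in $B_v$. Form $R$ by including each vertex of $F-U$ independently with probability $c/2$, and let $R_v$ be the set of vertices of $R$ with a neighbour in $B_v$. By Chernoff's bound, we can fix $R$ so that $|R|\le3\rho h/4$ and each vertex of $F$ has at least $c\rho h/8$ neighbours in each $R_v$.

Take a model of $H-S$ in $F-(U\cup R)$, and give each $v\in S$ the branch set $B_v$. For every $u\in V(H)$, fix a vertex $z_u\in V(F)$ in its branch set. For each non-isolated $v\in S$ in turn, add unused vertices of $R_v$ to $B_v$ until every $z_u$ with $u\in N_H(v)$ has a neighbour in $B_v$. While at most $c\rho h/16$ vertices of $R$ have been used, each added vertex can be chosen adjacent to a $c/16$ fraction of the outstanding $z_u$. So $v$ needs at most $1+(16/c)\ln\deg v\le(17/c)\sqrt{\deg v}$ vertices. By Cauchy--Schwarz, the total is at most
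\[
\frac{17}c\sqrt{\sigma h\cdot2Dh}\le\frac{c\rho h}{16}.
\]
The process therefore finishes, and gives a model of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:embed}]
Put $\rho'=\rho/(3\Lambda)$. Repeatedly delete from $F$ vertices of degree less than $\rho'h$, obtaining $F_1$. At most $\rho h^2/3$ edges are lost, so $F_1$ is non-null. Deleting a further set $Z$ of at most $\rho'h$ vertices loses at most $\rho h^2/3$ more edges. Hence every such $F_1-Z$ is $(\rho/3)$-robust.

Take $\sigma$ from Lemma~\ref{l:restore} with $\rho'$ in place of $\rho$, and put $\Delta=\lceil4D/\sigma\rceil$. Take $\eta\le\sigma/2$ as in Lemma~\ref{l:components} with $\rho/3$ in place of $\rho$. Let $S$ consist of a set witnessing that $H$ is $\eta$-separable, together with all vertices of degree greater than $\Delta$. Then $|S|\le\sigma h$. Lemma~\ref{l:components} gives $H-S\preceq F_1-Z$ for every $Z$ as above, and Lemma~\ref{l:restore} gives $H\preceq G$.
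\end{proof}

\section{Tightness}\label{s:tight}

Here $H$ is an arbitrary graph on $h\ge2$ vertices.

\subsection*{The number of colours}
The following count is used for $sK_7$ in~\cite{NT}. Complete multipartite obstructions also appear in the study of average degree in~\cite{HNW}.

\begin{lem}\label{l:turan}
For every $k\ge2$ we have $m(H)\ge\lfloor\varphi_k(H)-1+1/k\rfloor$. Consequently $m(H)\ge\varphi(H)-2$, every HA graph satisfies \eqref{e:nec}, and $sK_6$ is not HA for any $s\in\N$.
\end{lem}

\begin{proof}
In a model of $H$ in a $k$-partite graph, at most $\alpha_k(H)$ branch sets are singletons. So the model uses at least $2h-\alpha_k(H)$ vertices. The balanced complete $k$-partite graph on $n=2h-\alpha_k(H)-1$ vertices therefore has no $H$ minor. Its minimum degree is $\lfloor(1-1/k)n\rfloor$, which is the stated bound. If \eqref{e:nec} fails for $k$, then $\varphi_k(H)\ge h$, so $m(H)\ge h-1$. For $sK_6$ it fails with $k=3$.
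\end{proof}

\subsection*{The number of vertices of nearly full degree}
The next lemma applies to the $5$-colourable graphs $K^*_{4,t}$ with $t$ odd, which have treewidth four.

\begin{lem}\label{l:four}
If $h$ is odd and $H$ has four universal vertices, then $H$ is not HA.
\end{lem}

\begin{proof}
Let $G$ be $K_{h+1}$ minus a perfect matching, so that $\delta(G)=h-1$. An $h$-vertex minor of $G$ is a spanning subgraph of a graph obtained by deleting one vertex or contracting one edge. Deletion leaves one universal vertex, and contraction leaves three.
\end{proof}

\subsection*{The slack in the condition on $\alpha_k$}
Condition \eqref{e:nec} alone does not suffice, even for bounded components. Let $H$ consist of $s$ copies of $K_{2,2,2,2,2,2}$ and one isolated vertex. Then $h=12s+1$ and $\alpha_k(H)=2s\min(k,6)+1$, so \eqref{e:nec} holds. Let $G$ be $K_{6s,6s,6s}$ with a perfect matching added inside each part, so that $\delta(G)=h$. Any three vertices of $K_{2,2,2,2,2,2}$ span at least two edges. So in a model of $H$ in $G$, each copy has at most two singleton branch sets in each part. The model would need at least $18s+1>\v(G)$ vertices, and thus $H$ is not HA.

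\subsection*{Separability and degeneracy}
For large $\Delta$ and all $n\ge2\Delta$, Norin and Turcotte~\cite[Section 7]{NT} construct a bipartite graph $H$ with at most $6n$ vertices, maximum degree at most $\Delta$ and $m(H)\ge n\sqrt{\ln\Delta}/5$. So separability cannot be omitted from Theorem~\ref{t:main} or Theorem~\ref{t:asym}. Adding isolated vertices until there are $\lceil6n/\eta\rceil$ vertices makes $H$ $\eta$-separable and does not decrease $m(H)$. Taking $\Delta$ large in terms of $\eta$ shows that $\eta$ must depend on $D$ in both theorems.

\begin{thebibliography}{99}

\bibitem{AST} N. Alon, P. Seymour and R. Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.

\bibitem{BJW} J. Bar\'at, G. Joret and D. R. Wood. Disproof of the List Hadwiger Conjecture. \emph{Electron. J. Combin.} 18(1) (2011), P232.

\bibitem{BKN} B. Bollob\'as, A. Kostochka and K. Nakprasit. Packing $d$-degenerate graphs. \emph{J. Combin. Theory Ser. B} 98 (2008), 85--94.

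\bibitem{FS} O. Fischer and R. Steiner. On the choosability of $H$-minor-free graphs. \emph{Combin. Probab. Comput.} 33 (2024), 129--142.

\bibitem{Had} H. Hadwiger. \"Uber eine Klassifikation der Streckenkomplexe. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 88 (1943), 133--142.

\bibitem{HS} A. Hajnal and E. Szemer\'edi. Proof of a conjecture of P. Erd\H{o}s. In \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

\bibitem{HKL} J. Haslegrave, J. Kim and H. Liu. Extremal density for sparse minors and subdivisions. arXiv:2012.02159.

\bibitem{HNW} K. Hendrey, S. Norin and D. R. Wood. Extremal functions for sparse minors. \emph{Adv. Comb.} (2022). arXiv:2107.08658.

\bibitem{Kos} A. V. Kostochka. $K_{s,t}$ minors in $(s+t)$-chromatic graphs, II. \emph{J. Graph Theory} 75 (2014), 377--386.

\bibitem{LY} C.-H. Liu and Y. Yoo. Tight minimum degree conditions for apex-outerplanar minors and subdivisions in graphs and digraphs. arXiv:2403.11470.

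\bibitem{Mad} W. Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

\bibitem{NRW} J. A. Noel, B. A. Reed and H. Wu. A proof of a conjecture of Ohba. \emph{J. Graph Theory} 79 (2015), 86--102.

\bibitem{NPS} S. Norin, L. Postle and Z.-X. Song. Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor. \emph{Adv. Math.} 422 (2023). arXiv:1910.09378.

\bibitem{NT} S. Norin and J. Turcotte. Limits of degeneracy for colouring graphs with forbidden minors. arXiv:2304.13715.

\bibitem{OAI} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, September 2026, \url{github.com/openai/math}.

\bibitem{RST} N. Robertson, P. Seymour and R. Thomas. Hadwiger's conjecture for $K_6$-free graphs. \emph{Combinatorica} 13 (1993), 279--361.

\bibitem{Sey16} P. Seymour. Hadwiger's conjecture. In \emph{Open Problems in Mathematics}, Springer, 2016, 417--437.

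\bibitem{Sey17} P. Seymour. Problem posed at a BIRS workshop, 2017; quoted in \cite{LY,NT}.

\bibitem{Ste} R. Steiner. Disproof of a conjecture by Woodall on the choosability of $K_{s,t}$-minor-free graphs. \emph{Electron. J. Combin.} 29(3) (2022), P3.2.

\bibitem{Sze} E. Szemer\'edi. Regular partitions of graphs. In \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, 1978, 399--401.

\bibitem{TW} R. Thomas and P. Wollan. An improved linear edge bound for graph linkages. \emph{European J. Combin.} 26 (2005), 309--324.

\bibitem{Woo} D. R. Woodall. List colourings of graphs. In \emph{Surveys in Combinatorics, 2001}, Cambridge Univ. Press, 2001, 269--301.

\end{thebibliography}

\end{document}
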